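\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\setminus}
\newenvironment{proof}[1][]
  {\par\noindent{\sc proof#1 --- }\ignorespaces}
  {\unskip\nobreak\hfill$\Box$\par\vspace{2ex}}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\it #2}\par\smallskip}

\title{Recognizing (theta, wheel)-free graphs in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diot, Radovanovi\'c, Trotignon and Vu\v skovi\'c described the structure of
(theta, wheel, pyramid)-free graphs and of (theta, wheel, prism)-free graphs,
and recognized them in time $O(n^3m)$ and $O(n^4m)$. The last three authors
later recognized all (theta, wheel)-free graphs in time $O(n^4m)$. We show that
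these three classes, and the universally signable graphs, can be recognized in
time $O(n+m)$. The algorithm rests on a new structure theorem, which describes
the (theta, wheel)-free graphs with no clique cutset by two conditions on the
triconnected components of their vertex--clique incidence graph, and on a
linear-time decomposition of the class along clique cutsets.
\end{abstract}

\section{Introduction}

Graphs are finite and, except for triconnected components, simple. The input
graph of an algorithm has $n$ vertices and $m$ edges and is given by adjacency
lists. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to
$H$, and is \emph{$H$-free} otherwise.

A \emph{hole} is an induced cycle on four or more vertices. Consider three
paths of positive length, any two of which together induce a hole. They form a
\emph{theta} if they have the same two ends and are otherwise disjoint. They
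form a \emph{pyramid} if they share one end, the \emph{apex}, are otherwise
disjoint, and their other ends form a triangle. They form a \emph{prism} if
they are disjoint and join the vertices of one triangle to those of another. A
\emph{wheel} consists of a hole and a further vertex, its \emph{center}, with
three or more neighbors on the hole. These four kinds of graphs are the
\emph{Truemper configurations}; the survey~\cite{V} explains their role in the
theory of perfect graphs and even-hole-free graphs.

\medskip

Diot, Radovanovi\'c, Trotignon and Vu\v skovi\'c~\cite{P1} began a systematic
study of the classes obtained by forbidding some of the four kinds. This paper
is about the four classes in which thetas and wheels are both forbidden, listed
in Table~\ref{tab}. The smallest one was described by Conforti, Cornu\'ejols,
Kapoor and Vu\v skovi\'c~\cite{CCKV}. The next two are the subject
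of~\cite{P1}. The largest one was described by Radovanovi\'c, Trotignon and
Vu\v skovi\'c~\cite{P2}, who went on to solve several optimization and routing
problems in it~\cite{P3,P4}.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
Class & Also forbidden & Earlier bound & This paper\\ \hline
universally signable & pyramid, prism & $O(nm)$ \cite{CCKV,T85} & $O(n+m)$\\
only-prism & pyramid & $O(n^3m)$ \cite{P1} & $O(n+m)$\\
only-pyramid & prism & $O(n^4m)$ \cite{P1} & $O(n+m)$\\
(theta, wheel)-free & --- & $O(n^4m)$ \cite{P2} & $O(n+m)$
\end{tabular}
\caption{Recognition of the classes with no theta and no wheel\label{tab}}
\end{table}

We know of no later improvement of these bounds, except that the first one can
be lowered on dense graphs by fast matrix multiplication~\cite{CD}. Searching
for the configurations one kind at a time does not help: the algorithm of Lai,
Lu and Thorup~\cite{LLT} for thetas takes time $\widetilde O(n^6)$, and
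detecting a wheel is NP-complete~\cite{DTT}.

The earlier algorithms decompose along clique cutsets, and then, where needed,
along 2-joins. Both steps are too slow for our purpose. In general graphs the
first is at least as hard as detecting a triangle~\cite{CD}, and the second
spends $O(n^2m)$ time on each 2-join. We replace both. The 2-joins that occur
in the class correspond to cutsets of size two in an incidence graph, so one
computation of triconnected components handles all of them. The clique cutsets
are found in one pass over the levels of a breadth-first search.

We use the decomposition theorem of~\cite{P2} as a tool and do not reprove it.
Our description of the class is nevertheless shorter: two conditions take the
place of the basic classes and of the eleven conditions that define the
P-graphs of~\cite{P2}. Several other ingredients are borrowed. Describing a
graph by an edge partition into cliques goes back to Krausz~\cite{K}.
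Triconnected components were used to find small cutsets in related classes
in~\cite{ARTV,TV}. We also use a property of LexBFS due to Aboulker, Charbit,
Trotignon and Vu\v skovi\'c~\cite{ACTV}, the degree counting of Chiba and
Nishizeki~\cite{CN}, the clique test of Rose, Tarjan and Lueker~\cite{RTL}, and
the components of upper levels of a search, as in the layering partitions
of~\cite{ChD}.

Section~\ref{s:main} states the results and Section~\ref{s:pre} collects some
lemmas. Sections~\ref{s:tame} and~\ref{s:atoms} prove the two directions of
the structure theorem. Section~\ref{s:cut} locates the clique cutsets, and
Section~\ref{s:algo} gives the algorithms.

\section{Main results}\label{s:main}

A \emph{clique cutset} is a clique, possibly empty, whose removal leaves a
disconnected graph. A Truemper configuration has none. So if a graph is
obtained by gluing two graphs along a clique, then each of its Truemper
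configurations lies in one of the two. A \emph{diamond} is $K_4$ minus an edge,
and a graph is \emph{chordal} if it has no hole.

A \emph{cell system} of a graph $G$ is a family of connected subgraphs, called
\emph{cells}, whose edge sets are nonempty and partition $E(G)$. We use the
same letter for a cell and its vertex set. The \emph{incidence graph} $I$ of
the system is the bipartite graph whose \emph{nodes} are the vertices and the
cells, a vertex being adjacent to the cells that contain it. The word
\emph{vertex} always means a vertex of $G$. For a cell $X$, the set $N[X]$
consists of the node $X$ and its vertices. For a set $C$ of nodes, the
\emph{boundary} $N(C)$ is the set of nodes outside $C$ with a neighbor in $C$.

The \emph{standard} system is the finest one in which every triangle lies in a
cell. Its incidence graph is denoted by $I(G)$, and cells are standard unless
we say otherwise. A standard cell is a single edge or is 2-connected. If $G$ is
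diamond-free, then its cells are its maximal cliques of size at least two.

We recall Tutte's decomposition~\cite{Tu} of a 2-connected graph $I$. It is a
family of multigraphs, the \emph{3-components}, arranged in a tree. Each
3-component is a cycle, a \emph{bond} (two nodes joined by at least three
edges) or a simple 3-connected graph. No two cycles and no two bonds are
neighbors in the tree. Every edge of $I$ is a \emph{real} edge of exactly one
3-component, and the other edges are \emph{virtual}. Each edge of the tree
corresponds to two virtual edges with the same ends, one in each of its two
3-components. Gluing along these pairs and deleting them gives back $I$. The
decomposition has linear size and can be computed in linear time~\cite{HT,GM}.

A \emph{piece} is a 3-component that is not a cycle. Let $e$ be an edge of a
3-component $\tau$. Its \emph{expansion} $I_e$ is $e$ itself if $e$ is real,
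and otherwise is the subgraph of $I$ formed by the real edges on the far side
of $e$ in the tree. The expansions of the edges of $\tau$ partition $E(I)$.
Each $I_e$ contains a path between the ends of $e$. Its other nodes, called
\emph{interior}, lie neither in $\tau$ nor in another of these expansions.

Now let $I$ be an incidence graph and $\tau$ a piece of $I$. An edge $e$ of
$\tau$ is \emph{short} if $I_e$ is a path of length at most 3, and this is then
the \emph{length} of $e$. The \emph{core} $Z=Z(\tau)$ consists of the vertices
that are nodes of $\tau$, and of the cells joined to them by real edges of
$\tau$. The piece $\tau$ is \emph{tame} if the following two conditions hold.

\begin{itemize}
\item[(T1)] Either $|Z|\le1$; or $\tau[Z]$ consists of two vertices and one
edge, which is short of length 2; or $\tau[Z]$ is a star of real edges whose
center is a cell and whose leaves are vertices.
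\item[(T2)] Every short edge of $\tau$ that is not an edge of $\tau[Z]$ is a
bridge of $\tau\sm Z$.
\end{itemize}

By (T1), the vertices in a tame piece are pairwise adjacent in $G$. The core
plays the part of the special clique of a P-graph. If $G$ is the line graph of
a 2-connected triangle-free graph $R$, then $I(G)$ is a subdivision of $R$, all
cores are empty, and (T2) says that no cycle of $R$ has a chord.

\begin{theorem}\label{t:structure}
Let $G$ be a non-complete graph with no clique cutset. Then $G$ is
(theta, wheel)-free if and only if $G$ is diamond-free, $I(G)$ is 2-connected
and every piece of $I(G)$ is tame. In this case:
\begin{itemize}
\item[(a)] $G$ contains a pyramid if and only if some piece has a nonempty
core;
\item[(b)] $G$ contains a prism if and only if, for some piece $\tau$, the core
$Z(\tau)$ contains a cell or $\tau\sm Z(\tau)$ has a cycle.
\end{itemize}
\end{theorem}

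The (theta, wheel)-free graphs are thus exactly the graphs obtained by gluing
along cliques, starting from complete graphs and the graphs of this theorem.

\begin{theorem}\label{t:algo}
There is a deterministic $O(n+m)$-time algorithm that decides whether a graph
is (theta, wheel)-free and, if it is, whether it contains a pyramid and whether
it contains a prism. Hence all four classes of Table~\ref{tab} can be
recognized in linear time.
\end{theorem}

We also obtain a maximum weight clique and the chromatic number of a
(theta, wheel)-free graph in linear time (Corollary~\ref{c:clique}).

\section{Preliminary lemmas}\label{s:pre}

Two nodes of a graph are \emph{linked} if they are joined by three internally
disjoint paths. Any two nodes of a piece of $I$ are linked in $I$. Let $P$ be a
path of $I$ with both ends in a 3-component $\tau$. The nodes of $\tau$ cut $P$
into subpaths, each of which joins the ends of some edge $e$ of $\tau$ within
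$I_e$. These edges form a path of $\tau$, the \emph{projection} of $P$.

\begin{lemma}\label{l:project}
Let $P_1,P_2,P_3$ be internally disjoint paths from $x$ to $y$ in a 2-connected
graph $I$.
\begin{itemize}
\item[(i)] Suppose that $I$ is the union of two edge-disjoint subgraphs that
share exactly two nodes $\alpha,\beta$. Then one of them contains edges of at
most one $P_i$, and contains no node of $\{x,y\}\sm\{\alpha,\beta\}$.
\item[(ii)] Some piece contains $x$ and $y$ and is such that the projections of
$P_1,P_2,P_3$ are edge-disjoint and internally disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
If $\{x,y\}=\{\alpha,\beta\}$, then each $P_i$ lies in one of the subgraphs and
(i) is clear. Otherwise, since $\{\alpha,\beta\}$ does not separate $x$ from
$y$, one subgraph avoids $\{x,y\}\sm\{\alpha,\beta\}$. A path $P_i$ using one
of its edges contains both $\alpha$ and $\beta$, so there is at most one such
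path. This proves (i). Direct each edge of Tutte's tree away from a side given
by (i), and let $\tau$ be a sink. Then $x,y\in V(\tau)$ and the projections are
as required. In particular $\tau$ is not a cycle.
\end{proof}

\begin{lemma}[{\cite[Lemma 3.2]{P1}}]\label{l:diamond}
A wheel-free graph with no clique cutset is diamond-free.
\end{lemma}

\begin{lemma}\label{l:cells}
Let $G$ be a wheel-free graph and $X$ a cell of $G$.
\begin{itemize}
\item[(i)] $X$ is chordal, and every induced path of $G$ with both ends in $X$
is a path of $X$.
\item[(ii)] $I(G)$ has no cycle of length less than 8.
\item[(iii)] The boundary of each component of $I(G)\sm N[X]$ is a clique of
$X$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i) by induction. It is clear if $G$ is diamond-free. Otherwise, by
Lemma~\ref{l:diamond}, $G$ is obtained by gluing two smaller graphs $G_1,G_2$
along a clique $K$. The cells of $G$ are those of $G_1$ and $G_2$, except that
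when $|K|\ge2$ the two cells $X_1,X_2$ containing $K$ merge. An induced path
with both ends in $G_i$ stays in $G_i$, which settles the cells that do not
merge. The cell $X_1\cup X_2$ is chordal, since $X_1$ and $X_2$ are glued along
$K$. An induced path with ends in $X_1\cup X_2$ either has both ends in the
same $X_i$, or splits at a vertex of $K$ into two such paths. This proves (i).
It follows that
\begin{itemize}
\item[($*$)] the vertices of $X$ with a neighbor in a given connected subgraph
of $G\sm X$ form a clique of $X$.
\end{itemize}

If two cells shared two vertices, a shortest path between these vertices would
be a path of both cells. So $I(G)$ has no 4-cycle. Suppose that $aXbYcY'a$ is a
6-cycle. The graph $(Y\sm b)\cup(Y'\sm a)$ is connected and disjoint from $X$,
so $ab$ is an edge of $X$ by ($*$). Likewise $bc$ is an edge of $Y$. Then the
triangle $abc$, whose third edge exists by the same argument, does not lie in
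one cell. This contradiction proves (ii).

Each cell other than $X$ loses at most one vertex in $G\sm X$, and stays
connected. So the vertices in a component of $I(G)\sm N[X]$ induce a connected
graph, and (iii) follows from ($*$).
\end{proof}

\begin{lemma}\label{l:atom}
Let $G$ be connected, non-complete and diamond-free. Then $G$ has no clique
cutset if and only if, for every cell $K$, the graph $I(G)\sm N[K]$ is
connected and contains a neighbor of every vertex of $K$. In this case $I(G)$
is 2-connected.
\end{lemma}

\begin{proof}
The condition on $K$ says that $G\sm K$ is connected and that each vertex of
$K$ has a neighbor in it. Equivalently, no subset of $K$ is a cutset. As every
clique lies in a cell, the first assertion follows. The condition also shows
that no node of $N[K]$ is a cut node of $I(G)$.
\end{proof}

\section{Tame pieces}\label{s:tame}

We prove that tameness is sufficient. The algorithm needs this for a cell
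system that is not known in advance to be standard.

\begin{lemma}\label{l:suff}
Let $G$ have a cell system whose cells are cliques, whose incidence graph $I$
is 2-connected, and whose pieces are all tame. Then $G$ is (theta, wheel)-free.
If $G$ contains a pyramid, then some piece has a nonempty core. If $G$ contains
a prism, then for some piece $\tau$ the core contains a cell or
$\tau\sm Z(\tau)$ has a cycle.
\end{lemma}

\begin{proof}
If $I$ is a cycle then so is $G$, so assume that it is not. By (T2), a path of
short edges in a piece lies in the core or avoids the core.

\claim{1}{Every cycle of a piece has at least two edges that are not short.}
Otherwise the short edges of the cycle connect all its nodes. So the cycle lies
in $\tau[Z]$, contrary to (T1), or in $\tau\sm Z$, contrary to (T2).

\claim{2}{If $e$ is an edge of a piece $\tau$ and $I_e$ has a path $P$ of
length at most 3 between the ends of $e$, then $e$ is short.}
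Take a counterexample with $I_e$ minimal. Then $I_e$ is not a path. So the
3-component next to $\tau$ across $e$ is a piece $\sigma$, or is a cycle that
has a piece $\sigma$ as another neighbor. Let $f$ be the edge of $\sigma$ that
leads towards $\tau$. It is not short, because its expansion includes the
expansions of $\tau\sm e$ and hence a cycle. The path $P$ has a subpath between
the ends of $f$ that projects to $\sigma\sm f$. By minimality this projection
consists of short edges. Together with $f$ it contradicts~(1).

\claim{3}{Every triangle of $G$ lies in a cell. In particular $G$ is
diamond-free.}
Otherwise $I$ has a 6-cycle. As $I$ is 2-connected and is not a cycle, this
cycle consists of two out of three internally disjoint paths with common ends.
By Lemma~\ref{l:project} it projects to a cycle of a piece. By (1) and (2) its
length is at least 8, a contradiction. Two triangles sharing an edge therefore
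lie in the same clique. This proves~(3).

\medskip

The edges of a theta lie in distinct cells. So the two ends of its paths are
linked in $I$, and lie in a common piece. They are nonadjacent, contrary to
(T1). Hence $G$ is theta-free.

Suppose that a hole $H$ and a center $v$ form a wheel. The vertices of $H$ and
the cells of its edges form a cycle $O$ of $I$. By (3), each component of the
graph induced by the neighbors of $v$ in $H$ is a vertex or an edge, so there
are at least two components. A component that is a vertex $c$ gives a path
$vYc$ from $v$ to $O$, with $Y$ not on $O$. A component that is an edge gives a
path $vX$, where $X$ is the cell of that edge. Two components thus give a path
$P$ through $v$, of length 2, 3 or 4, which meets $O$ only at its ends. Apply
Lemma~\ref{l:project} to $P$ and the two arcs of $O$, and let $\tau$ be the
resulting piece and $Z$ its core.

If $P$ has length 4, its ends are nonadjacent vertices, contrary to (T1). If
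$P$ has length 3, its ends are a vertex $c$ and a cell $X$ with $c\notin X$. By
(2) the projection of $P$ consists of short edges. It starts in $Z$, so
$X\in Z$, and (T1) gives $c\in X$, a contradiction.

So $P=XvY$, and again its projection consists of short edges. Since $Z$
contains at most one cell, the projection avoids $Z$. It is therefore a single
edge, and a bridge of $\tau\sm Z$. Hence the two arcs of $O$ have internal
nodes $z$ and $z'$ in $Z$, and we may assume that $z$ is a vertex. If $z'$ is a
cell, then it contains $z$. As a clique contains at most two vertices of $H$,
the nodes $z$ and $z'$ are consecutive on $O$, which is impossible. If $z'$ is
a vertex, then by (T1) $z$ and $z'$ lie in a cell $Q$ that belongs to $Z$ or is
not a node of $\tau$. Since $H$ is a hole, $zQz'$ is a subpath of $O$. It
avoids $X$ and $Y$, which is again impossible. Hence $G$ is wheel-free.

In a pyramid of $G$ all paths have length at least 2, since otherwise the
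pyramid is a wheel. By (3) its apex is linked to the cell of its triangle, and
so belongs to a core.

Finally, a prism gives three internally disjoint paths between the cells $X,Y$
of its triangles. Let $\tau$ be the piece given by Lemma~\ref{l:project}, and
suppose that its core $Z$ contains no cell. If two of the paths met $Z$, in $w$
and $w'$ say, then $ww'$ would be an edge between two paths of the prism, so
its cell would be $X$ or $Y$. But by (T1) this cell is not a node of $\tau$.
Hence two of the projections avoid $Z$ and form a cycle of $\tau\sm Z$.
\end{proof}

\section{Graphs with no clique cutset}\label{s:atoms}

We first state what we need from earlier work. A \emph{2-join} of $G$ is a
partition $(V_1,V_2)$ of $V(G)$, with disjoint nonempty sets
$A_i,B_i\subseteq V_i$, such that the edges between $V_1$ and $V_2$ are exactly
all pairs between $A_1$ and $A_2$ and all pairs between $B_1$ and $B_2$. It is
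also required that $|V_i|\ge3$, that $G[V_i]$ has a path from $A_i$ to $B_i$,
and that $G[V_i]$ is not a chordless path when $|A_i|=|B_i|=1$. The
\emph{block} $G_1$ is obtained by replacing $V_2$ with a path $a_2c_2b_2$ whose
vertices have neighborhoods $A_1$, $\emptyset$ and $B_1$ in $V_1$. The block
$G_2$ is defined symmetrically.

\begin{theorem}[\cite{P1,P2}]\label{t:old}
Let $G$ be a (theta, wheel)-free graph with no clique cutset. Then $G$ has a
clique $K$, possibly empty, such that
\begin{itemize}
\item[(B1)] the neighborhood of each vertex outside $K$ is a union of two
cliques, and
\item[(B2)] if a vertex of $K$ has at least two neighbors outside $K$, then
these neighbors have degree 2;
\end{itemize}
or $G$ has a 2-join such that
\begin{itemize}
\item[(J1)] each vertex of $A_i$ has a non-neighbor in $B_i$, and each vertex
of $B_i$ has a non-neighbor in $A_i$;
\item[(J2)] $A_1\cup A_2$ is a clique or one of $A_1,A_2$ is a single vertex,
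and the same holds for $B_1,B_2$;
\item[(J3)] both blocks are (theta, wheel)-free, have no clique cutset and have
fewer vertices than $G$.
\end{itemize}
\end{theorem}

Indeed, by \cite[Theorem 1.2]{P2}, $G$ is the line graph of a triangle-free
chordless graph, or is a P-graph, or has a 2-join. Line graphs satisfy (B1) and
(B2) with $K=\emptyset$. P-graphs satisfy them with $K$ the special clique; see
the list of their properties in \cite[Section 2]{P4}. Statements (J1)--(J3) are
contained in Lemmas 6.1, 6.3, 6.5 and 6.6 of~\cite{P1}.

In the rest of this section, $G$ is a non-complete (theta, wheel)-free graph
with no clique cutset, and $I=I(G)$. By Section~\ref{s:pre}, $G$ is
diamond-free, and $I$ is 2-connected and has no cycle shorter than 8.

\begin{lemma}\label{l:linked}
Two vertices that are linked in $I$ are adjacent in $G$. No path of length 3 in
$I$ has linked ends.
\end{lemma}

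\begin{proof}
We use induction on $|V(G)|$. Suppose first that (B1) and (B2) hold. Linked
nodes have degree at least 3 in $I$, and a vertex outside $K$ lies in at most
two cells. So linked vertices belong to $K$ and are adjacent. Let $wYvX$ be a
path of $I$ with linked ends, where $w$ is a vertex. Then $w\in K$, and $w$
lies in at least three cells, so it has two neighbors outside $K$. Also
$|X|\ge3$ and $w\notin X$, so $v$ has degree at least 3 in $G$. By (B2),
$v\in K$. As $X\neq Y$, no other vertex of $X$ is in $K$. By (B2) the vertices
of $X\sm v$ have degree 2, so $v$ is a cut vertex, a contradiction.

Suppose now that $G$ has a 2-join satisfying (J1)--(J3). If $A_1\cup A_2$ is a
clique, then it is a cell, and we call it $\alpha$. Otherwise let $\alpha$ be
the vertex that by itself forms $A_1$ or $A_2$. Define $\beta$ in the same way
from $B_1$ and $B_2$. If $\beta$ is a vertex, then by (J1) it has no neighbor
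in $A_1\cup A_2$, and symmetrically for $\alpha$. If both are cells, they are
disjoint. In all cases $\alpha$ and $\beta$ are at distance at least 4 in $I$.

Every cell other than $\alpha$ and $\beta$ meets exactly one of the two sets
$V_i\sm\{\alpha,\beta\}$. Let $I_i$ be the subgraph of $I$ induced by $\alpha$,
$\beta$, the set $V_i\sm\{\alpha,\beta\}$ and the cells meeting this set. Then
$I=I_1\cup I_2$, and $I_1,I_2$ share only $\alpha$ and $\beta$. Moreover
$I(G_i)$ is obtained from $I_i$ by adding a path of length at least 4 from
$\alpha$ to $\beta$. Here, in $G_1$, the node $\alpha$ is represented by
$A_1\cup\{a_2\}$ if it is a cell, by itself if it is in $V_1$, and by $a_2$ if
it is in $V_2$; the other cases are analogous.

Let $x,y$ be linked in $I$. By Lemma~\ref{l:project}(i) we may assume that they
lie in $I_1$ and are linked in $I(G_1)$. A path of length at most 3 between
them, in $I$ or in $I(G_1)$, must lie in $I_1$. Both assertions now follow from
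the induction hypothesis for $G_1$.
\end{proof}

Let $\tau$ be a piece of $I$. For each edge $f$ of $\tau$, fix a shortest path
$P_f$ of $I_f$ between the ends of $f$. Replacing each edge $f$ of a cycle $O$
of $\tau$ by $P_f$ gives a cycle $\widehat O$ of $I$. The vertices on
$\widehat O$, in order, form a cycle of $G$ of length at least 4, the
\emph{lift} of $O$. We call $O$ \emph{clean} if its nodes in $Z(\tau)$, if any,
are consecutive on $O$.

\begin{lemma}\label{l:nec}
Every piece of $I$ is tame, and the lift of every clean cycle is a hole.
\end{lemma}

\begin{proof}
Let $\tau$ be a piece, $Z$ its core, and $W$ the set of vertices in $\tau$. By
Lemma~\ref{l:linked}, $W$ is a clique of $G$.

\claim{1}{If $K$ is a cell and $e=xy$ is an edge of $\tau$ with $x,y\in N[K]$,
then $I_e$ is the edge $xy$ or the path $xKy$, and $\tau$ is not a bond.}
By Lemma~\ref{l:atom}, one component $M$ of $I\sm\{x,y\}$ contains all nodes
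other than $x$, $y$ and possibly $K$. The edges of $I$ with no end in $M$, if
any, form the edge $xy$ or the path $xKy$. The edges with an end in $M$ lie all
in $I_e$ or all outside it. The edges outside $I_e$ contain a cycle, since
$\tau\sm e$ does, so $I_e$ is as stated. In a bond this would apply to every
edge, which is impossible. This proves~(1).

In particular, a cell of $\tau$ belongs to $Z$ exactly when it meets $W$.

\claim{2}{Suppose that the lift of a cycle $O$ has a chord, lying in the cell
$Q$. Then the chord has an end $u\in W$ such that $uQ$ is not an edge of
$\widehat O$. Moreover $Q\in Z$, or both ends of the chord are in $W$.}
Let $uu'$ be the chord. We may assume that the edge $uQ$ of $I$ is not on
$\widehat O$. Let $I_f$ contain it, where $f\in E(\tau)$. Suppose that $f$ is
on $O$. Then $u$ is on $P_f$, and $Q$ is not, because $P_f$ is shortest. So $Q$
is interior to $I_f$, and $u'$ is on $P_f$ too. But then $u$ and $u'$ are at
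distance 2 along $P_f$, so $uu'$ is not a chord. Hence $f$ is not on $O$, and
$u$ is an end of $f$. Either $Q$ is a node of $\tau$, and so of $Z$, or $Q$ is
interior to $I_f$ and $u'$ is the other end of $f$. This proves~(2).

\claim{3}{Condition {\rm(T1)} holds.}
We may assume that $W\ne\emptyset$. Suppose that $W=\{w\}$ and that two cells
$X,Y$ of $\tau$ contain $w$. Then $\tau$ is 3-connected, so $\tau\sm w$ has a
cycle through $X$ and $Y$. By (2) its lift is a hole, and $w$ has at least four
neighbors on this hole, a contradiction. So $Z$ contains at most one cell, and
(T1) follows from~(1).

Suppose that $|W|\ge2$, and let $K$ be the cell containing $W$. If another cell
$X$ of $\tau$ contained some $w\in W$, then for $w'\in W\sm\{w\}$ the path
$w'KwX$ would contradict Lemma~\ref{l:linked}. If $K$ is a node of $\tau$, then
by (1) $\tau[Z]$ is a star of real edges with center $K$. Otherwise $K$ is
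interior to some $I_e$. Then $Z=W$ consists of the two ends of $e$, and (1)
applies again. This proves~(3).

\claim{4}{The lift of a clean cycle $O$ is a hole.}
Suppose that it has a chord $uu'$, with $u$ and $Q$ as in (2). If $u'\in W$,
then $O$ contains the path of the tree $\tau[Z]$ from $u$ to $u'$, so $u$ and
$u'$ are consecutive on the lift, a contradiction. Hence $Q\in Z$, and $u'$ is
interior to $P_f$ for some edge $f$ of $O$. As $Q$ is adjacent to $u'$, it is
an end of $f$. Since $O$ is clean, it contains the real edge $uQ$, contrary to
(2). This proves~(4).

\medskip

It remains to prove (T2). Let $e$ be a short edge not in $\tau[Z]$, and let $X$
be an end of $e$ outside $Z$; it is a cell. If the other end is a vertex, then
$e$ has length 3, contrary to Lemma~\ref{l:linked}. So the other end is a cell
$Y$, and $I_e=XvY$ for a vertex $v\notin W$. If $Y\in Z$, then for $w\in W$ the
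path $wYvX$ contradicts Lemma~\ref{l:linked}. So $e$ is an edge of $\tau\sm Z$.

Suppose that $e$ is not a bridge of $\tau\sm Z$. We claim that $\tau\sm e$ has
a clean cycle through $X$ and $Y$. This is clear if $Z=\emptyset$. Otherwise
$\tau$ is 3-connected, and $\tau\sm e$ is 2-connected. In $\tau\sm e$, contract
the connected set $Z$ to one node. This node does not separate $X$ from $Y$, by
our assumption on $e$, and no other node does. Menger's theorem gives a cycle
through $X$ and $Y$, and undoing the contraction gives a clean one. By (4) its
lift is a hole. The vertex $v$ is not on this hole and has at least four
neighbors on it, a contradiction.
\end{proof}

\begin{proof}[ of Theorem~\ref{t:structure}]
The equivalence, and the ``only if'' parts of (a) and (b), follow from
Lemmas~\ref{l:diamond}, \ref{l:atom}, \ref{l:suff} and~\ref{l:nec}. If $G$ has
no pyramid, then it is a line graph by \cite[Theorem 2.5]{P1}. Every vertex
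then lies in at most two cells, so all cores are empty. This proves (a).

For (b), it is enough to find in $\tau$ three internally disjoint paths between
two cells, any two of which form a clean cycle. Indeed, they lift to three
disjoint paths of $G$, any two of which induce a hole, whose first vertices
form a triangle and whose last vertices form a triangle. None of these paths is
a single vertex, since that vertex would be the center of a wheel. So they form
a prism.

If $Z=Z(\tau)$ is empty, any three internally disjoint paths with common ends
will do. If $Z$ contains a cell $K$, take three internally disjoint paths from
a node outside $Z$ to $K$. Stop each at its first node in $Z$, and if this node
is a vertex, add the edge from it to $K$. In the remaining case, $Z$ consists
of one or two vertices and $\tau\sm Z$ has a cycle $O$. Since $\tau$ is
2-connected, some path through a vertex of $Z$ joins two nodes of $O$ and is
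otherwise disjoint from $O$. If it contains two vertices of $Z$, shorten it by
the edge between them. This path and the two arcs of $O$ are as required.
\end{proof}

\section{Clique cutsets}\label{s:cut}

In this section $G$ is a connected wheel-free graph with at least one edge and
no cut vertex, and $I=I(G)$. We fix a cell $X_0$, the \emph{root}. The
\emph{level} of a node is its distance from $X_0$ in $I$, so cells have even
levels and vertices have odd levels. The neighbors of a node on the previous
level are its \emph{parents}, and the others are its \emph{children}.

A set $C$ of nodes \emph{hangs from} a cell $X$ if it is a component of
$I\sm N[X]$ that does not contain $X_0$. By Lemma~\ref{l:cells}, its boundary
is a clique of $X$. This clique has at least two vertices, as $G$ has no cut
vertex. The set $C$ is \emph{extreme} if no set hangs from a cell in $C$.

\begin{lemma}\label{l:delete}
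Let $C$ hang from $X$. Then $I\sm C$ is the standard incidence graph of a
connected induced subgraph of $G$ with no cut vertex, and levels are the same
in $I\sm C$ as in $I$. The sets that hang from a cell $Y$ in $I\sm C$ are the
nonempty sets $D\sm C$, where $D$ hangs from $Y$ in $I$.
\end{lemma}

\begin{proof}
Deleting the vertices of $C$ from $G$ destroys the cells in $C$ and leaves the
others intact. A path of $G$ that crosses these vertices can be shortened by an
edge of the clique $N(C)$, and a path of $I$ that crosses $C$ can be rerouted
through $X$ without getting longer. This gives the first assertion. The second
is clear for $Y=X$. If $Y\ne X$, then $Y$ contains at most one vertex of
$N(C)$. So $C$ and $X$ lie in the same component of $I\sm N[Y]$, and the
rerouting shows that this component stays connected when $C$ is removed.
\end{proof}

For a set $C$ of nodes whose boundary $S$ consists of vertices, let
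$\mathcal Y_C$ be the family formed by $S$ and the cells in $C$. Let $A_C$ be
the set of vertices that lie in at least two members of $\mathcal Y_C$. Note
that $S\subseteq A_C$.

\begin{lemma}\label{l:extreme}
If $C$ is an extreme hanging set, then $G[A_C]$ is non-complete and has no
clique cutset. Its cells are the sets $Y\cap A_C$ for $Y\in\mathcal Y_C$.
\end{lemma}

\begin{proof}
The family $\mathcal Y_C$ is the standard system of the subgraph of $G$ induced
by $S=N(C)$ and the vertices of $C$. Let $I'$ be its incidence graph. We claim
that $I'\sm N[Y]$ is connected for each $Y\in\mathcal Y_C$. For $Y=S$ it equals
$C$. For $Y\in C$, a component that misses the node $S$ contains no vertex of
$S$. It therefore hangs from $Y$ in $I$, which is excluded.

The boundary of $I'\sm N[Y]$ is $Y\cap A_C$, so this set is a clique by
Lemma~\ref{l:cells}. It has at least two vertices, since $G$ has no cut vertex.
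Each edge and each triangle of $G[A_C]$ lies in one of these cliques. So they
are the cells of $G[A_C]$, and this graph is diamond-free and non-complete. Its
incidence graph is $I'$ minus the vertices of degree 1, and
Lemma~\ref{l:atom} applies.
\end{proof}

We now locate the sets that hang from the cells of a fixed level $j$. A cell of
level $j$ is \emph{free} if it has exactly one parent and each of its children
has exactly one parent. The root is not free. We define a graph $\Gamma$ with
two kinds of nodes, each standing for a set of nodes of $I$:
\begin{itemize}
\item a \emph{free node} is a free cell of level $j$ together with its
children;
\item a \emph{deep node} is a component of the subgraph of $I$ induced by the
levels at least $j+2$.
\end{itemize}
Two nodes of $\Gamma$ are adjacent if an edge of $I$ joins them. We identify a
free node with its cell, and a set of nodes of $\Gamma$ with its union. A deep
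node is \emph{loose} if all its neighbors of level $j+1$ are children of free
cells, and these cells all have the same parent. Otherwise it is
\emph{anchored}. Let $\Gamma^+$ be obtained from $\Gamma$ by adding a node
$\rho$ adjacent to the anchored nodes.

\begin{lemma}\label{l:level}
\begin{itemize}
\item[(i)] A set that hangs from a non-free cell of level $j$ is a component of
$\Gamma$. Conversely, if the boundary in $I$ of a component of $\Gamma$ lies in
a cell $X$ of level at most $j$, then this component hangs from $X$.
\item[(ii)] $\Gamma^+$ is connected. The sets that hang from a free cell $X$ of
level $j$ are exactly the components of $\Gamma^+\sm X$ that miss $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ hang from a cell $X$ of level $j$. Every path from $X_0$ to $C$ meets a
vertex of $X$, so the nodes of $C$ have level at least $j$. Let $Y\in C$ have
level $j$. Its parents lie in $X$, so it has only one, as $I$ has no 4-cycle.
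For the same reason, each child $y$ of $Y$ is outside $X$, and so is in $C$. A
second parent of $y$ would also be in $C$ and have a parent in $X$. This would
give a cycle of length 4 or 6, contrary to Lemma~\ref{l:cells}. So $Y$ is free.
Deep nodes are disjoint from $N[X]$, and it follows that $C$ is a union of
nodes of $\Gamma$. It is a component of $\Gamma\sm X$ if $X$ is free, and a
component of $\Gamma$ otherwise.

Let $Q$ be any component of $\Gamma$. It contains every cell through each of
its vertices, and it misses $X_0$. So $N(Q)$ consists of vertices, and of at
least two, as $G$ has no cut vertex. Suppose that $N(Q)$ lies in a cell $X$ of
level at most $j$. Then $X\notin Q$, since a free cell in $Q$ has only one
vertex outside $Q$. Hence $Q$ is disjoint from $N[X]$ and hangs from $X$. This
proves~(i).

In a connected subgraph of $\Gamma$ with no anchored node, all free cells have
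the same parent. A component of $\Gamma$ with no anchored node would thus have
a single vertex as its boundary. So $\Gamma^+$ is connected. Now let $X$ be
free, with parent $s$. If $C$ is a component of $\Gamma^+\sm X$ that misses
$\rho$, then its deep nodes are loose and its free cells have parent $s$. So
its boundary in $I$ lies in $X$, and it hangs from $X$. Conversely, let $C$
hang from $X$. Its cells of level $j$ are free and have their parent in $X$, so
this parent is $s$. Each neighbor of level $j+1$ of a deep node of $C$ is a
child of one of these cells or of $X$. So the deep nodes of $C$ are loose, and
$C$ is a component of $\Gamma^+\sm X$ that misses~$\rho$.
\end{proof}

\section{Algorithms}\label{s:algo}

We begin by computing the cells, although we have no time to search for
triangles in an arbitrary graph. Given an ordering of the vertices, let
$N^-(v)$ be the set of neighbors of $v$ that precede $v$, and let $d(v)$ be the
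degree of $v$. We use two known facts.

\begin{theorem}[\cite{ACTV}]\label{t:lex}
In a LexBFS ordering of a wheel-free graph, every set $N^-(v)$ induces a
disjoint union of cliques.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{P3}}]\label{t:bis}
Every nonempty (theta, wheel)-free graph has a vertex whose neighborhood
induces a disjoint union of at most two cliques.
\end{theorem}

\begin{lemma}\label{l:parts}
There is an $O(n+m)$-time algorithm that either correctly declares that $G$ is
not (theta, wheel)-free, or outputs an ordering of $V(G)$ and a partition of
each $N^-(v)$ into sets, called the \emph{parts} of $v$. If $G$ is
(theta, wheel)-free, then the parts of $v$ are cliques and are the components
of $G[N^-(v)]$.
\end{lemma}

\begin{proof}
Compute a LexBFS ordering in linear time~\cite{RTL}. To create a part of $v$,
we choose an unassigned vertex $u\in N^-(v)$, its \emph{representative}, and
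take $u$ together with its unassigned neighbors in $N^-(v)$. This is done in
two passes.

In the first pass we take each vertex $u$ in turn and mark $u$ and its
neighbors. For each later neighbor $v$ of $u$ such that $d(v)\le d(u)$ and $u$
is still unassigned in $N^-(v)$, we create a part by scanning $N^-(v)$. In the
second pass we take each $v$ in turn and mark the unassigned vertices of
$N^-(v)$. While such a vertex $u$ remains, we create a part by scanning the
neighbors of $u$; here $d(u)<d(v)$. Marking costs $O(n+m)$ in total, and each
part costs $O(\min\{d(u),d(v)\})$. We reject as soon as the sum of these minima
exceeds $8m$.

Suppose that $G$ is (theta, wheel)-free. By Theorem~\ref{t:lex} the parts
created are the components of the graphs $G[N^-(v)]$, so it remains to show
that we do not reject. Let $F$ be the graph in which each vertex is joined to
the representatives of its parts, and let $U\subseteq V(G)$. Consider any
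ordering of $U$ in which the earlier neighbors of each $v$ in $U$ induce a
disjoint union of cliques, say $r(v)$ of them. Grouping the nonempty cliques
$Q$ of $G[U]$ by their last vertex gives
\[
\sum_{Q}(-1)^{|Q|-1}=\sum_{v\in U}\bigl(1-r(v)\bigr).
\]
So $\sum_{v\in U} r(v)$ is the same for all such orderings. Repeated use of
Theorem~\ref{t:bis} gives one with $r(v)\le2$ for all $v$. For the restriction
of the LexBFS ordering, $r(v)$ is the number of parts of $v$ that meet $U$.
Hence $F[U]$ has at most $2|U|$ edges. Thus every nonempty subgraph of $F$ has
a vertex of degree at most 4, and $F$ has an orientation with outdegrees at
most 4. As in~\cite{CN}, we conclude that
$\sum_{uv\in E(F)}\min\{d(u),d(v)\}\le4\sum_u d(u)=8m$.
\end{proof}

\begin{lemma}\label{l:test}
Given an incidence graph, one can decide in linear time whether it is
2-connected with all pieces tame, and evaluate the conditions in
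Theorem~\ref{t:structure}(a) and (b).
\end{lemma}

\begin{proof}
Test 2-connectivity~\cite{T72} and compute Tutte's decomposition. An edge of a
piece is short if and only if it is real, or the 3-component across it is a
cycle whose other edges are all real and at most three in number. The cores and
(T1) are then immediate. A depth-first search of each $\tau\sm Z(\tau)$ finds
its bridges and decides whether it has a cycle.
\end{proof}

\begin{proof}[ of Theorem~\ref{t:algo}]
Truemper configurations are 2-connected, so we compute the blocks of the
input~\cite{T72} and treat them separately. Assume that $G$ is 2-connected.

\medskip\noindent{\bf Step 1: cells.}
Run the algorithm of Lemma~\ref{l:parts}. A set $S$ of at least two vertices,
with last vertex $z$, is \emph{certified} if $S\sm\{z\}$ lies in one part of
$z$. This part is the \emph{witness} of $S$. To test a batch of sets, group
them by last vertex, and for each last vertex $z$ label $N^-(z)$ with the names
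of the parts. The time is linear in the total size of the sets plus the degrees
of the distinct last vertices.

Reject unless every part of size at least two is certified, and join each such
part to its witness. For each connected component of the resulting graph on the
parts, form a cell from all edges $vu$ such that $u$ lies in a part of $v$
belonging to that component. By induction along the ordering, if $K$ is a part
of $v$, then $K\cup\{v\}$ is a clique whose edges lie in one cell. So a
certified set is a clique whose edges lie in one cell, which we read from its
witness and call \emph{its cell}. Reject unless all cells are
chordal~\cite{RTL}. Let $I$ be the incidence graph of this cell system. It has
at most $2m$ edges.

\medskip\noindent{\bf Step 2: deletions.}
Choose a root $X_0$ and compute the levels. For each even $j$, from the largest
down to 0, build $\Gamma$ and $\Gamma^+$ for what remains of $I$. Reject if
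$\Gamma^+$ is disconnected. Otherwise do the following.
\begin{itemize}
\item[(a)] Run a depth-first search of $\Gamma^+$ from $\rho$, computing low
points~\cite{T72}. Whenever it returns from a node $y$ to a free node that
separates $y$ from $\rho$, delete from $I$ and $\Gamma$ what remains of the
subtree rooted at $y$.
\item[(b)] Delete each component of the remaining graph $\Gamma$ whose boundary
in $I$ is certified and has a cell of level at most $j$.
\end{itemize}
At the end, reject unless $X_0$ is the only cell left. On any input, a deleted
set $C$ contains all remaining cells through each of its vertices, so its
boundary consists of vertices. We record $\mathcal Y_C$ and $A_C$ when $C$ is
deleted.

\medskip\noindent{\bf Step 3: verification.}
Accept if and only if the following hold for every deleted set $C$.
\begin{itemize}
\item[(V1)] The boundary $S$ of $C$ is certified, and its cell was still
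present just after $C$ was deleted.
\item[(V2)] For each cell $Y\in C$, the set $Y\cap A_C$ is certified and its
cell is $Y$.
\item[(V3)] The incidence graph of the cliques $Y\cap A_C$, for
$Y\in\mathcal Y_C$, is 2-connected and all its pieces are tame.
\end{itemize}

\medskip\noindent{\bf An accepted graph is (theta, wheel)-free.}
Call the union of the remaining cells the current graph. Consider the deletion
of a set $C$ with boundary $S$, and let $G_C$ be the union of the cells in $C$
and the clique $S$. By (V1), the current graph before the deletion is obtained
by gluing $G_C$ and the new current graph along $S$, and $\mathcal Y_C$ is a
cell system of $G_C$. By (V2), $G_C$ is obtained from $G_C[A_C]$ by gluing the
chordal graphs $Y\in C$ along the cliques $Y\cap A_C$. The last current graph
$X_0$ is chordal. Hence the graphs $G_C[A_C]$ are induced subgraphs of $G$, and
every Truemper configuration of $G$ lies in one of them. By (V3) and
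Lemma~\ref{l:suff}, none of them contains a theta or a wheel.

\medskip\noindent{\bf A (theta, wheel)-free graph is accepted.}
By Lemma~\ref{l:parts}, every clique of size at least two is certified. So
every triangle lies in a computed cell. Edges are put in the same cell only
through triangles, so the computed system is the standard one. Its cells are
chordal by Lemma~\ref{l:cells}.

We claim that each deleted set is an extreme hanging set of the current
incidence graph, and that after stage $j$ no set hangs from a cell of level at
least $j$. By Lemma~\ref{l:delete}, Section~\ref{s:cut} continues to apply
after a hanging set is deleted, and the new hanging sets are what remains of
the old ones. Suppose that the claim holds before stage $j$. By
Lemma~\ref{l:level}(ii), operation (a) deletes exactly the sets that hang from
free cells of level $j$. When such a set is deleted, its cells are free or have
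level greater than $j$, and the search has already deleted everything that
hangs from the free ones. So the set is extreme. Operation (a) does not change
which of the remaining cells are free. By Lemma~\ref{l:level}(i), operation (b)
deletes only hanging sets, including all those that hang from non-free cells of
level $j$. They are extreme, since they too contain only free cells and cells
of level greater than $j$. This proves the claim.

After stage 0 nothing hangs from $X_0$, so it is the only cell left. Condition
(V1) holds for every hanging set. Conditions (V2) and (V3) follow from
Lemma~\ref{l:extreme} and Theorem~\ref{t:structure}. So $G$ is accepted.
Moreover Theorem~\ref{t:structure}(a) and (b) apply to each $G[A_C]$, and tell
us whether $G$ contains a pyramid or a prism.

\medskip\noindent{\bf Running time.}
Step 1 takes linear time. In stage $j$ of Step 2, each deep node is stored as a
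linked list, and each remaining cell of level $j+2$ points to its deep node.
The deep nodes for stage $j-2$ are found by searching the graph formed by the
remaining deep nodes and the remaining nodes of levels $j$ and $j+1$, and
concatenating lists. This search, the construction and search of $\Gamma^+$,
and the computation of the boundaries in (b) take time linear in the number of
edges of $I$ incident with levels $j$ and $j+1$. The boundaries in (b) are
tested in one batch. Their vertices have level $j-1$ or $j+1$, so each vertex
takes part in at most two such batches.

For a deleted set $C$, computing $\mathcal Y_C$ and $A_C$ takes time linear in
the sum of the sizes of the cells in $C$. This sum also bounds, up to a
constant factor, the size of the incidence graph in (V3). Each cell is deleted
at most once. So Step 2 takes linear time, and so does Step 3, using one batch
for (V1) and (V2) and Lemma~\ref{l:test} for (V3).
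\end{proof}

In~\cite{P3}, a maximum weight clique of a (theta, wheel)-free graph is found
in time $O(n^2m)$, and Theorem~\ref{t:lex} directly gives $O(nm)$.
Lemma~\ref{l:parts} gives more.

\begin{corollary}\label{c:clique}
For a (theta, wheel)-free graph with nonnegative vertex weights, a maximum
weight clique and the chromatic number can be computed in time $O(n+m)$.
\end{corollary}

\begin{proof}
Every maximal clique is a single vertex, or consists of its last vertex $v$ and
a part of $v$. These sets are cliques, and their total size is $O(n+m)$. This
gives a maximum weight clique and the clique number $\omega$. It is proved
in~\cite{P3} that $\chi\le\max\{\omega,3\}$ in the class. So $\chi=\omega$ if
the graph is bipartite, and $\chi=\max\{\omega,3\}$ otherwise.
\end{proof}

We close with the other classes considered in~\cite{P1}. Of the fifteen classes
that forbid at least one kind of Truemper configuration, four are covered by
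Theorem~\ref{t:algo}, and for five the detection problem is NP-complete
\cite[Table 1]{P1}. For four more, routine reductions show that linear-time
recognition would detect a triangle in any $n$-vertex graph $H$ in time
$O(n^2)$, which is not known to be possible.

For theta-free and (theta, pyramid)-free graphs, take the complement of $H$ and
add two nonadjacent vertices adjacent to all the others. If $H$ has a triangle,
the result contains the theta $K_{2,3}$. Otherwise it has no stable set of size
3, and so no theta and no pyramid. For pyramid-free and (pyramid, prism)-free
graphs, give each vertex of $H$ a new private neighbor, and add one vertex
adjacent to all these neighbors. If $H$ has a triangle, the result contains a
pyramid, and otherwise it is triangle-free. We leave open whether the two
remaining classes, the (theta, prism)-free and the (theta, pyramid, prism)-free
graphs, can be recognized in linear time.

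\end{document}
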